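\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\cC{{\cal C}}
\def\cD{{\cal D}}
\def\cF{{\cal F}}
\def\i{{\rm i}}
\def\d{\partial}
\def\tpsi{\tilde\psi}
\def\tR{\tilde R}
\def\tth{\tilde\theta}
\def\tB{\tilde B}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Brunn--Minkowski inequality for the capacity of several intervals: concavity in the endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} The logarithmic capacity of a union of $n$ real intervals is shown to be a concave function of the $2n$ endpoints, strictly so up to translations and dilations. As a consequence, such a set is determined up to translation by the edge coefficients of its equilibrium measure. For arbitrary compact subsets of the line, the Brunn--Minkowski inequality is shown to persist when the Minkowski sum is replaced by the sum along any monotone correspondence.

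\section{Introduction}

The classical Brunn--Minkowski theory consists of an inequality and an inverse problem. The inequality expresses the concavity of a power of the volume under addition of convex bodies. The inverse problem, due to Minkowski, asks to recover a body from the first variation of its volume.

Both have counterparts in potential theory. For the logarithmic capacity the inequality reads
\begin{equation}
\cp(A+A')\geq \cp A+\cp A' .
\label{BM}
\end{equation}
It was proved for plane continua by Pommerenke \cite{Pom}, see also Borell \cite{Bor}, and recently for all compact plane sets by Akman \cite{Akm}. Clark and Laugesen \cite{CL} established its analogue for Riesz capacities on the line. The inverse problem for the Newtonian capacity of convex bodies was solved by Jerison \cite{Jer}, with uniqueness coming from the case of equality \cite{CJL}. For non-convex sets, however, (\ref{BM}) does not lead to uniqueness. Since $A+A$ is larger than $2A$, the inequality is in general strict already for $A'=A$.

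The basic non-convex sets are the finite unions of intervals
\begin{equation}
E(e)=[e_1,e_2]\cup\dots\cup[e_{2n-1},e_{2n}],\qquad
e\in\cC_n:=\{e_1<e_2<\dots<e_{2n}\}.
\label{E}
\end{equation}
Their capacity, which we denote by $\cp(e)$, was expressed through theta functions in \cite{Ach} for $n=2$, in \cite{FS} for $n=3$ and in \cite{BG} for all $n$. Qualitative properties are hard to read from these formulas. Monotonicity under special motions and elementary estimates were obtained in \cite{DK1,DK2,Sch,Sol}, largely by symmetrization methods.

The cone $\cC_n$ is convex, so the two questions of the Brunn--Minkowski theory make sense on it: is the capacity concave, and does its first variation determine the set? We know of no earlier answer to either question, nor of a place where they are stated as conjectures.

In this paper we answer both questions affirmatively for every $n$. We prove that
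\begin{equation}
\cp(e+e')\geq\cp(e)+\cp(e'),\qquad e,e'\in\cC_n,
\label{main}
\end{equation}
with equality only for homothetic sets. The Minkowski sum $E(e)+E(e')$ is the union of $n^2$ sums of intervals, and the left-hand side of (\ref{main}) retains only $n$ of them.

The first variation is given by the {\it edge coefficients} of the equilibrium density $\rho$:
\begin{equation}
H_i=\frac{\d\log\cp}{\d e_i}=(-1)^i\pi^2\lim_{E\ni x\to e_i}|x-e_i|\,\rho(x)^2 .
\label{introH}
\end{equation}
We show that $H_1,\dots,H_{2n}$ determine $E(e)$ up to translation. The numbers $2|H_i|$ are the asymptotically sharp constants in Markov's inequality at the endpoints \cite{Tot}, so the set is determined by its Markov constants. We do not describe which vectors $(H_i)$ occur.

Inequality (\ref{main}) extends to sets with infinitely many components. If $\Gamma\subset\R^2$ is a compact set on which the two coordinates increase together, then
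\begin{equation}
\cp\{s+t\mid (s,t)\in\Gamma\}\geq\cp\{s\mid (s,t)\in\Gamma\}+\cp\{t\mid (s,t)\in\Gamma\}.
\label{mono}
\end{equation}

The natural approach to (\ref{main}) is to add the two equilibrium measures by monotone transport, as in the theory of displacement convexity \cite{McC}. This works if corresponding intervals of the two sets carry equal masses. Otherwise the resulting measure need not be supported on $E(e+e')$. Transport thus presents the capacity as a maximum of concave functions, one for each distribution of mass among the intervals, and such a maximum need not be concave.

We work instead with the second variation, which is bounded above by the renormalized Dirichlet integral of any test function in the upper half-plane. Translation and dilation of the set produce two harmonic functions, which we combine into a map $\psi$ to the plane. This map has degree $-n$, and the lines $\arg\psi={\rm const}$ are the gradient lines of an explicit positive function. Each basin of the gradient flow carries three test functions, and the Poincar\'e--Hopf formula shows that $2n$ of them survive the gluing. The use of symmetries to produce test functions follows Courant's nodal domain argument and its application to minimal surfaces \cite{Choe}. The positivity statement is a gradient bound in the spirit of Modica's \cite{Mod}.

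Section \ref{sect_Green} recalls the Green function of the set (\ref{E}) and derives the variational formulas. Section \ref{sect_psi} studies the map $\psi$. The main results are stated and proved in Section \ref{sect_main}. Section \ref{sect_ex} applies them to explicit estimates.

\section{Unions of intervals}
\label{sect_Green}

\subsection{The Green function}

Fix $e\in\cC_n$ and put $E=E(e)$. The open intervals $(e_{2j-1},e_{2j})$ are called {\it bands}, and the components of $\R\setminus E$, bounded or not, are called {\it gaps}. We write $z=x+\i y$ and $\HH=\{y>0\}$.

Let $G$ be the Green function of $\C\setminus E$ with pole at infinity. It is positive off $E$, even in $y$, and
\begin{equation}
G(z)=\log|z|-\log\cp(e)+O(1/|z|),\qquad z\to\infty .
\label{Ginf}
\end{equation}
It is an Abelian integral on the curve $w^2=\prod_i(z-e_i)$, see \cite{Wid}. Namely, for each $i$,
\begin{equation}
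G(z)=\re\int_{e_i}^z\frac{P(\zeta)\,d\zeta}{w(\zeta)},
\label{G}
\end{equation}
where $w\sim z^n$ at infinity, and $P$ is the unique monic polynomial of degree $n-1$ for which the integrals over the bounded gaps vanish. The polynomial $P$ is real and has one zero in each bounded gap. Its coefficients solve a nondegenerate linear system and are therefore real analytic in $e$. On the bands, $G_y(x+\i0)=\pi\rho(x)>0$.

Near $e_i$ we use the local parameter
$$\tau=\tau_i=\sqrt{(-1)^i(z-e_i)},\qquad\re\tau>0 .$$
It takes a half-disc in $\HH$ to a quarter-disc. By (\ref{G}),
\begin{equation}
G=\re\Phi_i(\tau),\qquad G_x=(-1)^i\re\frac{\Phi_i'(\tau)}{2\tau},\qquad
\Phi_i(\tau)=2a_i\tau+O(\tau^3),
\label{local}
\end{equation}
where $a_i>0$ and $\Phi_i$ is an odd holomorphic function with real Taylor coefficients, depending analytically on $e$. We put $H_i:=(-1)^ia_i^2$, which equals the last expression in (\ref{introH}).

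\subsection{Variational formulas}

For $v\in\R^{2n}$ let $\d_v=\sum_i v_i\,\d/\d e_i$, the point $z$ being kept fixed, and put
$$h:=-\d_vG,\qquad Q(v):=\d_v^2\log\cp(e).$$
The function $h$ is harmonic in $\HH$. It vanishes on the bands, and $h_y$ vanishes on the gaps. Differentiation of (\ref{local}) and (\ref{Ginf}) gives
\begin{align}
h&=v_iG_x-2(\d_va_i)\re\tau+O(|\tau|^3), && z\to e_i,
\label{hloc}\\
h&=\d_v\log\cp(e)+O(1/|z|), && z\to\infty .
\label{hinf}
\end{align}
These expansions may be differentiated.

For small $r>0$ let $\HH_r$ be the part of $\HH$ where $|z|<1/r$ and all $|\tau_i|>r$. Denote by $\gamma_i$ its boundary arc $|\tau_i|=r$ and by $\nu$ the exterior normal. Since $\d_\nu\,ds$ is conformally invariant, integrals over $\gamma_i$ can be computed on a quarter-circle in the $\tau$-plane. In particular,
\begin{equation}
\int_{\gamma_i}\Big(\re\frac1\tau\;\d_\nu\re\tau-\re\tau\;\d_\nu\re\frac1\tau\Big)ds=-\frac\pi2 .
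\label{pair}
\end{equation}

The first variation is a classical formula of Hadamard--Rauch type, cf.\ \cite{Rau}.

\begin{proposition}
\label{prop_first}
One has $\d_v\log\cp(e)=\sum_iv_iH_i$. Consequently, $Q(v)=\sum_iv_i\,\d_vH_i$.
\end{proposition}

{\it Proof.} The integral of $h\,\d_\nu G-G\,\d_\nu h$ over $\d\HH_r$ is zero, and the integrand vanishes on the real axis. As $r\to0$, the large semicircle contributes $\pi\,\d_v\log\cp(e)$. By (\ref{local}), (\ref{hloc}) and (\ref{pair}), the arc $\gamma_i$ contributes $-\pi v_iH_i$. $\Box$

\begin{definition}
\label{def_test}
{\rm A real function $U$ on $\HH$ is a {\it test function for $v$} if
\begin{itemize}
\item it is Lipschitz on every $\HH_r$ and vanishes on the bands;
\item near each $e_i$ one has $U-v_iG_x=O(|\tau|^3)$, and the gradient of this difference in the $\tau$-plane is $O(|\tau|^2)$;
\item $U=O(|z|^{-1}\log|z|)$ and $\nabla U=O(|z|^{-2}\log|z|)$ at infinity.
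\end{itemize}
Its {\it renormalized Dirichlet integral} is
$$\cD(U):=\lim_{r\to0}\Big(\iint_{\HH_r}|\nabla U|^2-\sum_iv_i^2\int_{\gamma_i}G_x\,\d_\nu G_x\,ds\Big).$$}
\end{definition}

\begin{proposition}
\label{prop_second}
If $U$ is a test function for $v$, then the limit $\cD(U)$ exists and
\begin{equation}
\frac\pi2\,Q(v)+\iint_{\HH}|\nabla(U-h)|^2=\cD(U).
\label{second}
\end{equation}
\end{proposition}

{\it Proof.} The integral in (\ref{second}) converges by (\ref{hloc}) and (\ref{hinf}). Since $h$ is harmonic,
$$\iint_{\HH_r}|\nabla(U-h)|^2=\iint_{\HH_r}|\nabla U|^2-\int_{\d\HH_r}(2U-h)\,\d_\nu h\,ds .$$
The real axis does not contribute to the last integral, and the contribution of the large semicircle tends to zero. On $\gamma_i$ write $h=v_iG_x+\eta$, so that $2U-h=v_iG_x-\eta+O(r^3)$. Up to $o(1)$, this arc contributes
$$v_i^2\int_{\gamma_i}G_x\,\d_\nu G_x\,ds+v_i\int_{\gamma_i}(G_x\,\d_\nu\eta-\eta\,\d_\nu G_x)\,ds .$$
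By (\ref{pair}) the second term tends to $\pi(-1)^iv_ia_i\,\d_va_i=\frac\pi2v_i\,\d_vH_i$. It remains to sum over $i$. $\Box$

\section{Translations and dilations}
\label{sect_psi}

The symmetries of the problem give two harmonic functions in $\HH$,
\begin{equation}
\psi_1:=G_x,\qquad\psi_2:=2xG_x+2yG_y-G .
\label{psi}
\end{equation}
The multiple of $G$ in $\psi_2$ is dictated by the square root behaviour of $G$ at the endpoints. We put $\psi:=\psi_1+\i\psi_2=Re^{\i\theta}$, where $R=|\psi|$ and the angle $\theta\in\R/2\pi\mathbb Z$ is defined off the zeros of $\psi$.

\subsection{Behaviour at the boundary}

\begin{lemma}
\label{lem_boundary}
The map $\psi$ has the following properties.
\begin{itemize}
\item[(a)] Near a point of a gap, $\psi$ is analytic, even in $y$ and nonzero.
\item[(b)] Near a point of a band, $\psi/y$ extends from $\HH$ to a nonvanishing analytic function.
\item[(c)] Near $e_i$ one has $(-1)^i\psi_1>0$ in $\HH$. The ratio $\psi_2/\psi_1$ extends to a real analytic function of $\tau$ of the form $2e_i+O(|\tau|^4)$.
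\item[(d)] At infinity, $R=\log|z|+O(1)$, $\nabla R=O(|z|^{-1})$ and $\nabla\theta=O(|z|^{-2})$.
\end{itemize}
In particular, the zeros of $\psi$ form a compact subset $Z$ of $\HH$. The winding number of $\psi$ along a positively oriented Jordan curve in $\HH$ enclosing $Z$ equals $-n$.
\end{lemma}

{\it Proof.} If $\psi_1=0$ at a point of a gap, then $\psi_2=-G<0$ there, which gives (a). Near a band, $G=yg$ with $g$ analytic and positive. On the band $\psi/y=g_x+\i(2xg_x+g)\neq0$, which gives (b).

The real part of an odd real power series in $\tau$ is divisible by $\re\tau$. Hence (\ref{local}) yields
$$\psi_1=(-1)^i\re\tau\,\Big(\frac{a_i}{|\tau|^2}+q_1\Big),\qquad
\psi_2-2e_i\psi_1=\re(\tau\Phi_i'-\Phi_i)=q_2\re\tau,$$
with $q_1,q_2$ real analytic in $\tau$ and $q_2=O(|\tau|^2)$. This proves (c). Part (d) follows from (\ref{Ginf}).

The maps $\psi-2\i tx\psi_1$, $0\leq t\leq1$, have the same zeros. We may therefore compute the winding number for $G_x+\i\kappa$, where $\kappa=2yG_y-G$. Now $\kappa>0$ near points of the bands, and $\kappa<0$ near points of the gaps and near infinity. Follow a curve close to the real axis from left to right past one band. By (c), the image passes successively through the lower, left, upper, right and again the lower half-plane. Each band thus gives one clockwise turn. $\Box$

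\subsection{The stream function}

We write $*$ for the Hodge operator, $*dx=dy$, $*dy=-dx$.

\begin{proposition}
\label{prop_B}
The function
$$B:=G\,G_y-y|\nabla G|^2$$
satisfies
\begin{equation}
R^2d\theta=\psi_1d\psi_2-\psi_2d\psi_1=*dB .
\label{stream}
\end{equation}
It is positive in $\HH$ and tends to zero at every point of $\R\cup\{\infty\}$.
\end{proposition}

{\it Proof.} Using $G_{yy}=-G_{xx}$ we find
\begin{align*}
\psi_1\d_x\psi_2-\psi_2\d_x\psi_1&=G_x^2+GG_{xx}+2y(G_xG_{xy}-G_yG_{xx})=-B_y,\\
\psi_1\d_y\psi_2-\psi_2\d_y\psi_1&=G_xG_y+GG_{xy}-2y(G_xG_{xx}+G_yG_{xy})=B_x ,
\end{align*}
which is (\ref{stream}). Both terms of $B$ vanish on the bands, on the gaps and at infinity. Near $e_i$ both are equal to $a_i^2y/|z-e_i|+O(|\tau|^2)$, so $B\to0$ there as well.

At a zero of $\psi$ we have $G_x=0$ and $G=2yG_y$, hence $B=G^2/4y>0$. Off the zeros, (\ref{stream}) gives $\dv(R^{-2}\nabla B)=0$. If $B$ were not positive, it would attain a nonpositive minimum at a point outside $Z$. By the strong maximum principle and analyticity it would be constant. This is impossible, since $B(\i y)\sim y^{-1}\log y$ as $y\to\infty$. $\Box$

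\begin{remark}
{\rm Near a gap $B=-\frac12y\,(G^2)_{xx}+O(y^3)$, and near a band $B=\pi^2y^3(\frac13\rho\rho''-\rho'^2)+O(y^5)$. Thus $G^2$ is concave on each gap and $\rho^{-2}$ is concave on each band. The latter implies the convexity of $\rho$ proved in \cite{BDT}. For related properties of the band functions of the Hill operator see \cite{Kor}.}
\end{remark}

Since $\psi$ is harmonic, off $Z$ we also have
\begin{equation}
R\,\Delta R\,dx\wedge dy=R^2|\nabla\theta|^2dx\wedge dy=dB\wedge d\theta,\qquad \dv(R^2\nabla\theta)=0 .
\label{polar}
\end{equation}

\section{Concavity of the capacity}
\label{sect_main}

\subsection{A system of trajectories in the half-plane}
\label{sect_traj}

The zeros of $\psi$ may be degenerate, so we begin with a small perturbation. By Proposition \ref{prop_B} the sets $\{B\geq s\}$, $s>0$, are compact. By Sard's theorem we can fix $0<s_1<s_2<\min_ZB$ such that $[s_1,s_2]$ consists of regular values of $B$. On the compact set
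$$K:=\{s_1\leq B\leq s_2\}$$
both $R$ and $|\nabla\theta|$ are bounded away from zero. Fix a smooth function $\chi$ equal to $1$ on $\{B\geq s_2\}$ and to $0$ on $\{B\leq s_1\}$, and fix harmonic conjugates $\psi_1^*,\psi_2^*$ of $\psi_1,\psi_2$. For a small regular value $\delta=\delta_1+\i\delta_2$ of $\psi$ put
$$\tpsi=\tR e^{\i\tth}:=\psi-\chi\delta,\qquad
\tB:=B+\chi\,(\delta_1\psi_2^*-\delta_2\psi_1^*),\qquad
X:=\tR^2(\tth_y,-\tth_x).$$
The vector field $X$ extends smoothly across the zeros of $\tpsi$.

Off $K$ the map $\tpsi$ is harmonic and $\tR^2d\tth=*d\tB$. So there $X=\nabla\tB$, and (\ref{polar}) holds for the perturbed functions. On $K$ all the perturbed functions differ from the original ones by $O(|\delta|)$ in the $C^2$ norm. Hence, for small $\delta$:
\begin{itemize}
\item $\tB>0$ in $\HH$, and $\tpsi=\psi$, $\tB=B$ on $\{B\leq s_1\}$;
\item $\tpsi$ has finitely many zeros, all nondegenerate and lying in $\{B>s_2\}$;
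\item $X$ has no zeros on $K$;
\item along each nonconstant trajectory of $X$, the function $\tB$ strictly increases and $\tth$ is constant.
\end{itemize}
The zeros of $X$ are of three kinds.

\paragraph{Sinks and sources.} At a zero of $\tpsi$, relation (\ref{stream}) shows that the Hessian of $\tB$ is the identity matrix times the Jacobian of $\tpsi$. The zeros with negative Jacobian are therefore sinks; we denote them by $z_1^+,\dots,z^+_{m_+}$. Those with positive Jacobian are sources, $z_1^-,\dots,z^-_{m_-}$. Near each of these points the trajectories are the preimages of rays under $\tpsi$, so there is exactly one trajectory for each value of $\tth$. By Lemma \ref{lem_boundary},
\begin{equation}
m_+-m_-=n .
\label{degree}
\end{equation}

\paragraph{Saddles.} Any other zero $\sigma$ of $X$ is a critical point of $\tth$. Near $\sigma$ the function $\tth$ is a nonconstant analytic solution of $\dv(\tR^2\nabla\tth)=0$. The leading term of $\tth-\tth(\sigma)$ is thus a harmonic polynomial of some degree $m_\sigma+1\geq2$. It follows that $\sigma$ is an isolated zero of $X$ of index $-m_\sigma$. The level set of $\tth$ through $\sigma$ consists locally of $2m_\sigma+2$ arcs issuing from $\sigma$, on which $X$ points alternately outwards and inwards. So exactly $m_\sigma+1$ trajectories leave $\sigma$, and as many arrive at it.

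\begin{proposition}
\label{prop_count}
There are finitely many saddles, and
\begin{equation}
\sum_\sigma m_\sigma\leq m_++m_--1 .
\label{euler}
\end{equation}
\end{proposition}

{\it Proof.} Let $s>0$ be a regular value of $\tB$ smaller than its values at the sinks and sources. The set $S=\{\tB\geq s\}$ is a nonempty compact surface, and $X$ points inwards along its boundary. A bounded component of $\C\setminus S$ would contain a local minimum of $\tB$, that is, a source. This is excluded by the choice of $s$, so $S$ is a union of discs. By the Poincar\'e--Hopf formula, $m_++m_--\sum_{\sigma\in S}m_\sigma\geq1$. Now let $s\to0$. $\Box$

\medskip
Since $\tB$ is monotone along trajectories and the sets $\{\tB\geq s\}$ are compact, every nonconstant trajectory ends at a sink or a saddle. In the backward direction it either tends to a source or a saddle, or $\tB\to0$ along it. Let $D_j$ be the basin of the sink $z_j^+$. The basins are open, and they cover $\HH$ up to finitely many points and trajectories.

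\subsection{Construction of the test functions}

The central result of the paper is the following.

\begin{theorem}
\label{thm_hessian}
For every $n$, every $e\in\cC_n$ and every $v\in\R^{2n}$,
$$Q(v)=\sum_{i,k=1}^{2n}\frac{\d^2\log\cp(e)}{\d e_i\,\d e_k}\,v_iv_k\leq0 ,$$
with equality if and only if $v_1=\dots=v_{2n}$.
\end{theorem}

The proof rests on two lemmas about functions that are constant along the trajectories. Attach to each sink a function
\begin{equation}
f_j(t)=\alpha_j\cos t+\beta_j\sin t+\lambda_j ,
\label{fj}
\end{equation}
and to each saddle a number $f_\sigma$. Define $f$ off the zeros of $\tpsi$ by setting $f=f_j(\tth)$ on $D_j$, and $f=f_\sigma$ at $\sigma$ and on the trajectories ending at $\sigma$. We impose three groups of linear conditions.
\begin{itemize}
\item[C1:] On each trajectory leaving a saddle $\sigma$, the value of $f$ is $f_\sigma$.
\item[C2:] For each source, $\int_0^{2\pi}g_k(t)\,dt=0$, where $g_k(t)$ is the value of $f$ on the trajectory leaving $z_k^-$ with $\tth=t$.
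\item[C3:] $f\to0$ at infinity.
\end{itemize}
Let $\cF$ be the space of the functions $f$ satisfying C1--C3.

\begin{lemma}
\label{lem_space}
One has $\dim\cF\geq2n$. For $f\in\cF$, the product $U=\tR f$ is a test function for a vector $v=v(f)$ that depends linearly on $f$.
\end{lemma}

{\it Proof.} We first show that C1 makes $f$ continuous. This is clear on the basins. Since $f$ is invariant under the flow, continuity at a saddle implies continuity on the trajectories ending at it. It is therefore enough to treat the saddles, which we do in decreasing order of $\tB$.

A trajectory leaving $\sigma$ ends at a sink or at a higher saddle. So $f$ is continuous at its points, and equals $f_\sigma$ there by C1. Fix a small circle around $\sigma$. The trajectory through a point $z$ close to $\sigma$ either ends at $\sigma$, or meets the circle at a point where $\tth=\tth(z)$ and $\tB\geq\tB(z)$. As $z\to\sigma$, such points can accumulate only on the trajectories leaving $\sigma$. Hence $f(z)\to f_\sigma$.

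The union of the basins is dense, so $f$ is a continuous selection from the finitely many smooth functions $f_j(\tth)$. It is therefore locally Lipschitz, with
\begin{equation}
|\nabla f|\leq{\rm const}\cdot|\nabla\tth| .
\label{lip}
\end{equation}
By Lemma \ref{lem_boundary}(d), $f$ has a limit at infinity and differs from it by $O(1/|z|)$. Thus C3 is a single linear condition.

There are three unknowns for each sink. Each saddle brings one unknown and $m_\sigma+1$ conditions, and each source brings one condition. The function $f$ determines all the unknowns. By (\ref{euler}) and (\ref{degree}),
$$\dim\cF\geq3m_+-\sum_\sigma m_\sigma-m_--1\geq2(m_+-m_-)=2n .$$

It remains to check Definition \ref{def_test}. Near the zeros of $\tpsi$ the product $\tR|\nabla\tth|$ is bounded, so $U$ is Lipschitz there. By (\ref{lip}) and Lemma \ref{lem_boundary}(a),(b), $U$ is Lipschitz up to the gaps and bands and vanishes on the bands. The bounds at infinity follow from C3 and Lemma \ref{lem_boundary}(d).

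Near $e_i$, Lemma \ref{lem_boundary}(c) and (\ref{lip}) show that the $\tau$-gradients of $f$ and of $R/G_x$ are $O(|\tau|^3)$. So $U/G_x$ has a limit $v_i$ at $e_i$, and $U=G_x\,(v_i+O(|\tau|^4))$, with the corresponding bound on the gradient. This is the second condition of the definition. $\Box$

\begin{lemma}
\label{lem_energy}
There is a constant $c$, independent of $\delta$ and of $f\in\cF$, such that $U=\tR f$ satisfies
$$\cD(U)\leq c\,|\delta|\iint_K(U^2+|\nabla U|^2).$$
\end{lemma}

{\it Proof.} Put $\dot f=f_j'(\tth)$ on $D_j$. Almost everywhere,
$$|\nabla U|^2=\dv(f^2\tR\,\nabla\tR)+\dot f^2\tR^2|\nabla\tth|^2-f^2\tR\,\Delta\tR .$$
We integrate this over $\HH_r$. The field $f^2\tR\,\nabla\tR$ tends to zero at the zeros of $\tpsi$, has no normal component on the bands and gaps, and is $O(|z|^{-3}\log|z|)$ at infinity. It equals $U\nabla U-\tR^2f\,\nabla f$, so its flux through $\gamma_i$ is $v_i^2\int_{\gamma_i}G_x\,\d_\nu G_x\,ds+o(1)$. This is the term subtracted in the definition of $\cD$. Therefore
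$$\cD(U)=\iint_\HH\big(\dot f^2\tR^2|\nabla\tth|^2-f^2\tR\,\Delta\tR\big).$$

The first two equalities of (\ref{polar}) hold for the perturbed functions exactly off $K$, and up to $O(|\delta|)$ on $K$. On $K$ the sum $f^2+\dot f^2$ is bounded by a constant times $U^2+|\nabla U|^2$. So it suffices to prove that
\begin{equation}
\iint_\HH(\dot f^2-f^2)\,d\tB\wedge d\tth\leq0 .
\label{key}
\end{equation}

The functions $\tB$ and $\tth$ are positively oriented coordinates on $D_j\setminus\{z_j^+\}$. On the trajectory with $\tth=t$, the function $\tB$ runs through an interval $(b_j(t),\tB(z_j^+))$. The contribution of $D_j$ to (\ref{key}) is thus
$$\int_0^{2\pi}\big(\tB(z_j^+)-b_j(t)\big)\big(f_j'(t)^2-f_j(t)^2\big)\,dt .$$
For all but finitely many $t$, either $b_j(t)=0$, or the trajectory comes from a source $z_k^-$ and $b_j(t)=\tB(z_k^-)$. In the second case $f_j=g_k$ near $t$. Conversely, all but finitely many trajectories leaving a source end at sinks. With the notation $I(g)=\int_0^{2\pi}(g'^2-g^2)\,dt$, the integral in (\ref{key}) therefore equals
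$$\sum_{j=1}^{m_+}\tB(z_j^+)\,I(f_j)-\sum_{k=1}^{m_-}\tB(z_k^-)\,I(g_k).$$
By (\ref{fj}), $I(f_j)=-2\pi\lambda_j^2\leq0$. Each $g_k$ is Lipschitz and periodic, and has mean zero by C2, so $I(g_k)\geq0$ by Wirtinger's inequality. Since $\tB>0$, this proves (\ref{key}). $\Box$

\medskip
{\it Proof of Theorem \ref{thm_hessian}.} Let $f\in\cF$, $U=\tR f$, $v=v(f)$ and $h=-\d_vG$. The difference $U-h$ vanishes on the bands. By Poincar\'e's inequality, its $H^1$ norm on any fixed compact subset of $\HH$ is controlled by its Dirichlet integral. For small $\delta$, Proposition \ref{prop_second} and Lemma \ref{lem_energy} then give
\begin{equation}
\frac\pi2\,Q(v)+\frac12\iint_\HH|\nabla(U-h)|^2\leq c'\,|\delta|\iint_K(h^2+|\nabla h|^2),
\label{final}
\end{equation}
with $c'$ independent of $\delta$ and $f$.

If $v=0$, then $h=0$, and (\ref{final}) forces $U=0$. So the linear map $f\mapsto v(f)$ is injective. Since $\dim\cF\geq2n$, it maps $\cF$ onto $\R^{2n}$.

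Now fix any $v$. For each small regular value $\delta$ we obtain a function $U=U_\delta$ satisfying (\ref{final}), in which $h$ does not depend on $\delta$. Letting $\delta\to0$ gives $Q(v)\leq0$.

Suppose that $Q(v)=0$. Then (\ref{final}) shows that $U_\delta\to h$ locally in $H^1$. Take a disc in $\{B<s_1\}$ on which $d\theta\neq0$. There $\tpsi=\psi$, and $d(U_\delta/R)\wedge d\theta=0$ almost everywhere. The same holds for $h$ in the limit, so $h=R\,g(\theta)$ on a smaller disc, with $g$ smooth. By (\ref{polar}),
$$0=\Delta h=R\,|\nabla\theta|^2(g''+g).$$
Hence $h=\alpha\psi_1+\beta\psi_2$ on this disc, and by analyticity in all of $\HH$. At infinity $h$ and $\psi_1$ are bounded while $\psi_2$ is not, so $\beta=0$. Comparison with (\ref{hloc}) gives $v_i=\alpha$ for all $i$.

Conversely, $Q$ vanishes on such vectors because the capacity is invariant under translations. $\Box$

\subsection{The Brunn--Minkowski inequality and the inverse problem}

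We call $e,e'\in\cC_n$ {\it homothetic} if $e_i'=\lambda e_i+\mu$ for all $i$, with $\lambda>0$ and $\mu\in\R$.

\begin{theorem}
\label{thm_BM}
The function $\cp$ is concave on $\cC_n$. For $e,e'\in\cC_n$,
\begin{equation}
\cp(e+e')\geq\cp(e)+\cp(e'),\qquad
\cp(e')\leq\cp(e)\sum_{i=1}^{2n}H_i(e)\,e_i' .
\label{two}
\end{equation}
In each inequality, equality holds if and only if $e$ and $e'$ are homothetic.
\end{theorem}

{\it Proof.} The capacity is homogeneous of degree one, so $\log\cp$ vanishes at $u=e/\cp(e)$ and at $u'=e'/\cp(e')$. By Theorem \ref{thm_hessian} it is concave on the segment $[u,u']$. It is strictly concave there unless $u'-u$ is a translation, that is, unless $e$ and $e'$ are homothetic.

The point $(e+e')/(\cp(e)+\cp(e'))$ lies inside this segment. This gives the first inequality, and concavity follows by homogeneity. Next, the derivative of $\log\cp$ at $u$ in the direction $u'-u$ is nonnegative, and it is positive in the strictly concave case. Since $\sum_iH_i(u)u_i=1$ and $H_i(u)=\cp(e)H_i(e)$, this is the second inequality. For homothetic $e,e'$ both inequalities are clearly equalities. $\Box$

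\begin{theorem}
\label{thm_unique}
If $H_i(e)=H_i(e')$ for all $i$, then $E(e')$ is a translate of $E(e)$. The map $e\mapsto(H_i(e))$ is a real analytic diffeomorphism of $\cC_n$ modulo translations onto an open subset of the hyperplane $\sum_iH_i=0$.
\end{theorem}

{\it Proof.} Put $v=e'-e$. By Proposition \ref{prop_first}, the sum $\sum_iv_i\,(H_i(e')-H_i(e))$ is the mean value of $Q(v)$ over the segment $[e,e']$. By Theorem \ref{thm_hessian} it is negative unless $v$ is a translation. This proves injectivity.

Translation invariance gives $\sum_iH_i=0$. The differential of the map is the Hessian of $\log\cp$, which has rank $2n-1$. $\Box$

\subsection{Arbitrary compact sets}

A set $\Gamma\subset\R^2$ is {\it monotone} if $(s-s')(t-t')\geq0$ for any two of its points $(s,t)$ and $(s',t')$. We use two standard facts \cite[Chapter 5]{Ran}: a $1$-Lipschitz map does not increase capacity, and capacity is continuous along decreasing sequences of compact sets.

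\begin{theorem}
\label{thm_mono}
Inequality (\ref{mono}) holds for every nonempty compact monotone set $\Gamma\subset\R^2$.
\end{theorem}

{\it Proof.} Let $A$ and $A'$ be the two projections of $\Gamma$, and let $S=\{s+t\mid(s,t)\in\Gamma\}$. By monotonicity the rule $\varphi(s+t)=s$ defines a function on $S$ such that both $\varphi$ and ${\rm id}-\varphi$ are nondecreasing. Extend $\varphi$ to $\R$, linearly on the bounded components of $\R\setminus S$ and by constants on the unbounded ones. The extension has the same property.

The closed $\varepsilon$-neighbourhood of $S$ has the form $E(e)$ with $e\in\cC_n$ for some $n$. For $\lambda>0$ put
$$e_i'=\varphi(e_i)+\lambda e_i,\qquad e_i''=e_i-\varphi(e_i)+\lambda e_i .$$
Both vectors lie in $\cC_n$. The map $\varphi(x)+\lambda x\mapsto\varphi(x)$ is $1$-Lipschitz and takes $E(e')$ onto a set containing $A$. Hence $\cp(e')\geq\cp A$, and likewise $\cp(e'')\geq\cp A'$. By Theorem \ref{thm_BM},
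$$(1+2\lambda)\cp(e)=\cp(e'+e'')\geq\cp A+\cp A' .$$
Let $\lambda\to0$ and then $\varepsilon\to0$. $\Box$

\begin{remark}
{\rm The choice $\Gamma=(A\times\{\min A'\})\cup(\{\max A\}\times A')$ recovers (\ref{BM}) on the line. The choice of the graph of a continuous nondecreasing function $\varphi$, and of its linear images, shows that $t\mapsto\cp\big(((1-t)\,{\rm id}+t\varphi)(A)\big)$ is concave on $[0,1]$ for every compact $A\subset\R$.}
\end{remark}

\section{Estimates of the capacity: examples}
\label{sect_ex}

\subsection{Symmetrization of the endpoints}

The reflected configuration $e^*_i=-e_{2n+1-i}$ has the same capacity as $e$. Theorem \ref{thm_BM} therefore gives the following.

\begin{corollary}
\label{cor_sym}
One has $\cp(e)\leq\cp\big(\frac12(e+e^*)\big)$, with equality if and only if $E(e)$ has a centre of symmetry.
\end{corollary}

For $n=2$ the right-hand side equals $\frac14\sqrt{(e_4-e_1)^2-(e_3-e_2)^2}$. This is the bound for two intervals obtained by polarization in \cite{DK2}, and Corollary \ref{cor_sym} extends it to any number of intervals.

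If $e_1$ and $e_{2n}$ are fixed, distinct configurations are not homothetic, so the capacity is strictly concave in the remaining endpoints. Prescribing in addition the total length of the bands, or the length of each band, or the length of each gap, gives a convex family. On each such family the capacity has at most one critical point, and that point is the global maximum.

\subsection{Polynomial inverse images}

Every set with a known Green function yields, by (\ref{two}), a sharp linear bound for all sets with the same number of intervals. Let $T$ be a real polynomial of degree $n$ with leading coefficient $\ell$, such that $T^2-1$ has $2n$ simple real zeros $t_1<\dots<t_{2n}$. Then $E(t)=T^{-1}([-1,1])$ has the Green function $\frac1n\log|T+\sqrt{T^2-1}|$, whence
$$\cp(t)=(2|\ell|)^{-1/n},\qquad H_i(t)=(-1)^i\frac{|T'(t_i)|}{2n^2}.$$

\begin{corollary}
For every such $T$ and every $e\in\cC_n$,
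$$\cp(e)\leq\frac{1}{2n^2\,(2|\ell|)^{1/n}}\sum_{i=1}^{2n}(-1)^i|T'(t_i)|\,e_i ,$$
with equality if and only if $e$ is homothetic to $t$.
\end{corollary}

For instance, let $T$ be the Chebyshev polynomial of degree $n$ divided by $\sin\alpha$, where $0<\alpha<\pi/2$. Then $t_{2j-1}=-\cos\phi_j^-$ and $t_{2j}=-\cos\phi_j^+$, where $\phi_j^\pm=\big((j-\frac12)\pi\pm\alpha\big)/n$. For every union of $n$ intervals and every such $\alpha$ we obtain
$$\cp(e)\leq\frac{(\sin\alpha)^{1/n}\cot\alpha}{4n}\sum_{j=1}^n\Big(\frac{e_{2j}}{\sin\phi_j^+}-\frac{e_{2j-1}}{\sin\phi_j^-}\Big).$$

\begin{thebibliography}{99}

\bibitem{Ach} N.~I. Achieser, \"Uber einige Funktionen, welche in zwei gegebenen Intervallen am wenigsten von Null abweichen I, II, Bull. Acad. Sci. URSS (1932), 1163--1202; (1933), 309--344.

\bibitem{Akm} M. Akman, Brunn--Minkowski inequality for $p$-capacity of compact sets, arXiv:2610.28421.

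\bibitem{BDT} D. Benko, P. Dragnev, V. Totik, Convexity of harmonic densities, Rev. Mat. Iberoam. {\bf 28} (2012), 947--960.

\bibitem{BG} A.~B. Bogatyrev, O.~A. Grigoriev, Capacity of several aligned segments, arXiv:1512.07154.

\bibitem{Bor} C. Borell, Hitting probabilities of killed Brownian motion: a study on geometric regularity, Ann. Sci. \'Ecole Norm. Sup. {\bf 17} (1984), 451--467.

\bibitem{CJL} L.~A. Caffarelli, D. Jerison, E.~H. Lieb, On the case of equality in the Brunn--Minkowski inequality for capacity, Adv. Math. {\bf 117} (1996), 193--207.

\bibitem{Choe} J. Choe, Index, vision number and stability of complete minimal surfaces, Arch. Rational Mech. Anal. {\bf 109} (1990), 195--212.

\bibitem{CL} C. Clark, R.~S. Laugesen, Brunn--Minkowski inequality for Riesz capacity in one dimension, arXiv:2611.17640.

\bibitem{DK1} V.~N. Dubinin, D. Karp, Capacities of certain plane condensers and sets under simple geometric transformations, Complex Var. Elliptic Equ. {\bf 53} (2008), 607--622.

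\bibitem{DK2} V.~N. Dubinin, D. Karp, Two-sided bounds for the logarithmic capacity of multiple intervals, arXiv:0905.3283.

\bibitem{FS} T. Falliero, A. Sebbar, Capacit\'e d'une union de trois intervalles et fonctions th\^eta de genre 2, J. Math. Pures Appl. {\bf 80} (2001), 409--443.

\bibitem{Jer} D. Jerison, A Minkowski problem for electrostatic capacity, Acta Math. {\bf 176} (1996), 1--47.

\bibitem{Kor} E. Korotyaev, The propagation of the waves in periodic media at large time, Asymptot. Anal. {\bf 15} (1997), 1--24.

\bibitem{McC} R.~J. McCann, A convexity principle for interacting gases, Adv. Math. {\bf 128} (1997), 153--179.

\bibitem{Mod} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, Comm. Pure Appl. Math. {\bf 38} (1985), 679--684.

\bibitem{Pom} Ch. Pommerenke, \"Uber die Kapazit\"at der Summe von Kontinuen, Math. Ann. {\bf 139} (1959), 127--132.

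\bibitem{Ran} T. Ransford, {\it Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Rau} H.~E. Rauch, Weierstrass points, branch points, and moduli of Riemann surfaces, Comm. Pure Appl. Math. {\bf 12} (1959), 543--560.

\bibitem{Sch} K. Schiefermayr, An upper bound for the logarithmic capacity of two intervals, Complex Var. Elliptic Equ. {\bf 53} (2008), 65--75.

\bibitem{Sol} A.~Yu. Solynin, Extremal configurations in some problems of capacity and harmonic measure, J. Math. Sci. {\bf 89} (1998), 1031--1049.

\bibitem{Tot} V. Totik, Polynomial inverse images and polynomial inequalities, Acta Math. {\bf 187} (2001), 139--160.

\bibitem{Wid} H. Widom, Extremal polynomials associated with a system of curves in the complex plane, Adv. Math. {\bf 3} (1969), 127--232.

\end{thebibliography}

\end{document}
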